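\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\numberwithin{equation}{section}
\begin{document}

\title[Pitman's theorem in an arbitrary domain]{Pitman's theorem in an arbitrary domain and a characterization of Weyl chambers and alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitman's theorem writes the Brownian motion conditioned to remain positive as a free Brownian motion plus a singular process. Its extensions to Weyl chambers and to the interval come from reflection groups. We determine what survives in a general domain of $\R^d$. First, the conditioned Brownian motion is always a free Brownian motion plus twice the push of one moving barrier. This representation is exact and non-anticipating. Second, a representation which is the same for all drifts, like those given by the Littelmann path model, exists only in the chambers of discrete reflection groups. No regularity is assumed on the domain or on the transform.
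\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf 1.1.} Let $B$ be a real Brownian motion starting from $0$. Pitman \cite{pitman} proved that
$$\mathcal PB(t)=B_t-2\inf_{0\le s\le t}B_s$$
is a Brownian motion conditioned to stay positive. This transform has two remarkable features. It is {\it singular}: $\mathcal PB-B$ moves only on a set of times of measure zero, so the drift of the conditioned process has disappeared. It is also {\it uniform in the drift}: the same map $\mathcal P$ sends a Brownian motion with any positive drift to the corresponding conditioned process (Rogers and Pitman \cite{RP}).

The theorem was extended to Weyl chambers by O'Connell and Yor \cite{OY}, by Bougerol and Jeulin \cite{BJ} and, for all finite Coxeter groups, by Biane, Bougerol and O'Connell \cite{bbo,bbo2}. Bougerol and Defosseux \cite{BD} then asked whether the Brownian motion conditioned to stay in $[0,1]$ is a folding of a free one. They obtained it through a time inversion, infinitely many Pitman transforms and a correction term, by viewing the interval as an affine alcove. All these results rest on a reflection group. Is the group needed? What is Pitman's theorem in a ball, in a generic triangle, or in a wedge of arbitrary angle?

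We show that the two features behave in opposite ways. A singular representation exists in every domain. A representation uniform in the drift exists only in products of Euclidean spaces, Weyl chambers and alcoves.

\medskip
\noindent{\bf 1.2.} We begin with the first result. Let $D$ be a connected open subset of $\R^d$ and let $h>0$ be real analytic on $D$. We suppose that the diffusion $Z^x$ starting from $x\in D$ with generator
\begin{align}\label{gen}
L=\frac12\Delta+\nabla\log h\cdot\nabla
\end{align}
stays in $D$ forever. We let $V=\Delta h/2h$. When $V$ is a constant $-\lambda$, we call $Z^x$ a {\it conditioned Brownian motion} in $D$. The main examples are a bounded domain with its Dirichlet ground state, and a cone with its positive homogeneous harmonic function.

Let $\nu=\nabla h/|\nabla h|$, with $\nu=0$ at the critical points of $h$, and let $B$ be a Brownian motion in $\R^d$ starting from $0$. We consider the system
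\begin{align}\label{sys}
\begin{cases}
\displaystyle Z_t=x+B_t+2\int_0^t\nu(Z_s)\,dA_s,\\[2mm]
\displaystyle J_t=J_0+\int_0^tV(Z_s)J_s\,ds+\int_0^t|\nabla h(Z_s)|\,dA_s,\\[2mm]
h(Z_t)\ge J_t,\quad dA\text{ is carried by }\{t: h(Z_t)=J_t\}.
\end{cases}
\end{align}
The unknown processes $Z,J,A$ are continuous and adapted to a filtration in which $B$ is a Brownian motion, and $A$ is non-decreasing with $A_0=0$. Thus $Z$ moves freely inside the barrier $\{h=J_t\}$. At a contact, the barrier advances by $dA$ and $Z$ by $2\,dA$.

\begin{theoA}
Suppose that $h$ is not constant. Let $x\in D$ and $J_0=Uh(x)$, where $U$ is uniform on $[0,1]$ and independent of $B$. Then \eqref{sys} has a pathwise unique solution. It is defined for all times and adapted to the filtration generated by $U$ and $B$. Moreover,

(i) $Z$ has the distribution of $Z^x$;

(ii) $Z-B$ is locally constant outside a closed set of times of measure zero;

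(iii) given $\sigma(Z_s,s\le t)$, the variable $J_t$ is uniform on $[0,h(Z_t)]$.

\noindent For a conditioned Brownian motion starting from a regular boundary point (see Section \ref{secFermi}) the same holds with $J_0=0$, and $Z$ is a non-anticipating function of $B$ alone.
\end{theoA}

For $D=(0,\infty)$, $h(x)=x$ and $x=0$, this is Pitman's theorem. For the interval, with $J_t=\sin(\pi a_t)$, the system reads
\begin{align}\label{interval}
Z_t=B_t+2A^0_t-2A^1_t,\qquad a_t=A_t^0+A_t^1-\frac\pi2\int_0^t\tan(\pi a_s)\,ds.
\end{align}
Here $a_t\le Z_t\le 1-a_t$, and $A^0$, resp.\ $A^1$, increases only when $Z=a$, resp.\ $Z=1-a$. This answers the opening question of \cite{BD} with no time inversion, no limit and no correction term.

\medskip
\noindent{\bf 1.3.} We now turn to the second feature. Let $Z^\mu$ be a conditioned Brownian motion starting from $\mu\in D$, and let
$$B^\mu_t=B_t+t\mu,\qquad \Lambda^\mu_t=tZ^\mu_{1/t}.$$
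As recalled in Section \ref{secInv}, $\Lambda^\mu$ is the Brownian motion with drift $\mu$ conditioned to be in $tD$ at each time $t$.

\begin{defi}\label{defunif}
A uniform representation is given by a non-empty open set $O\subset D$, a random element $\omega$ independent of $B$, and measurable maps $\Phi_t$, $t>0$, such that for every $\mu\in O$ the process
$$\Phi_t\big((B^\mu_u)_{u\le t},\omega\big),\quad t>0,$$
has the same finite dimensional distributions as $\Lambda^\mu$.
\end{defi}

The transforms of \cite{pitman,bbo,bbo2,BD} are uniform representations which do not use $\omega$. The definition asks for no continuity, no singularity and no algebraic structure. We call {\it chamber} a connected component of the complement of the mirrors of a discrete group generated by affine orthogonal reflections of $\R^d$. A chamber is an orthogonal product of a Euclidean space, of a chamber of a finite Coxeter group and of alcoves of affine Weyl groups \cite{Bourbaki}.

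\begin{theoB}
If a conditioned Brownian motion in $D$ has a uniform representation, then $D$ is a chamber, up to a polar set. Conversely, every chamber carries a conditioned Brownian motion which has a uniform representation.
\end{theoB}

For instance, a wedge has such a representation if and only if its angle is $\pi/m$ for an integer $m$. In the plane, the only bounded examples are the rectangles and the triangles with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ and $(\frac\pi2,\frac\pi3,\frac\pi6)$.

\medskip
\noindent{\bf 1.4.} The ideas of the proofs are the following. For Theorem A we start from $Z^x$ and reveal the future infimum of its density with respect to the Wiener measure. In the enlarged filtration the whole drift becomes singular, which gives a weak solution of \eqref{sys}. The system degenerates when a contact takes place at a critical point of $h$. In the interval this would mean that the two barriers meet. We show that this never happens, and deduce that the solution is strong.

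For Theorem B we observe that a uniform representation extends the transition probabilities of $Z$, analytically and as probability measures, to all starting points in $\R^d$. This forces $D$ to be convex, with a boundary which is analytic on a dense open set. Just outside $D$, the extension is close to the mirror image. We compute the first correction, which involves the curvature, and find that it is incompatible with positivity. So the walls are flat, and the reflections in the walls give the group.

\medskip
\noindent{\bf 1.5.} Section \ref{secCond} gathers what we need on conditioned Brownian motions. The barrier is constructed in Section \ref{secBar} and Theorem A is proved in Section \ref{secRep}, with its converse and some examples. Section \ref{secUnif} studies uniform representations. The curvature is dealt with in Section \ref{secFlat}, and Theorem B is proved in Section \ref{secChar}.

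\medskip
\noindent{\bf 1.6.} Let us indicate what we take from earlier work. Enlarging the filtration by a future infimum is Jeulin's proof \cite{Jeulin} of Pitman's theorem. It was carried out for transient one dimensional diffusions by Saisho and Tanemura \cite{ST}, Yor \cite{Yor} and Takaoka \cite{Tak}, where a drift remains in general, and in a martingale setting by Nikeghbali \cite{Nik}. Kersting and Memi\c{s}o\u{g}lu \cite{KM} decompose a Markov chain at the extremum of a harmonic function. Section \ref{secWeak} follows this line. What is new in Theorem A, to our knowledge, is the closed system \eqref{sys} and the fact that it defines a path transform in every domain. A different multidimensional analogue, with set-valued processes, is due to Coulibaly-Pasquier and Miclo \cite{CM}. The converse of the theorem of \cite{BD} is due to Defosseux and H\'erent \cite{DH}.

Theorem B has analytic relatives. Keller \cite{Keller} determined the domains in which the method of images applies, and Rowlett et al.\ \cite{Row} showed that a polytope whose ground state extends analytically to $\R^d$ is an alcove. The ball shows that this last property is not enough for general domains. The kernel $K_s$ of Lemma \ref{ext} is formally $e^{-s\Delta/2}e^{sL}$, and the positivity of such an operator is the key of R\"osler's theorem \cite{Ros} on the Dunkl intertwiner. The existence half of Theorem B is essentially known: it follows from \cite{bbo2} and from the orbital constructions of Frenkel \cite{Fre} and Defosseux \cite{Def}. The necessity half is the new one.

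\medskip
\noindent{\bf 1.7.} Two limits of our results should be pointed out. We do not know whether the solution of \eqref{sys} is still a function of $B$ when it starts from a corner, such as the apex of a wedge. Also, the uniform representation that we give for alcoves uses the auxiliary noise $\omega$. We do not study the iterates of Pitman transforms in higher rank, for which we refer to the proposal of Defosseux \cite{Def2}.

\section{Conditioned Brownian motions}\label{secCond}

\subsection{The diffusion associated with $h$}
We let $b=\nabla h/h$. The process $Z=Z^x$ solves $dZ_t=d\beta_t+b(Z_t)\,dt$, where $\beta$ is a Brownian motion. We denote by $(\F_t)$ its filtration and by $(Q_t)$ its semigroup. Let
$$R_t=h(Z_t)\exp\Big(-\int_0^tV(Z_s)\,ds\Big).$$
It\^o's formula gives
\begin{align}\label{ito}
dR_t=R_t\big(b(Z_t)\cdot d\beta_t+|b(Z_t)|^2dt\big),\qquad d(1/R_t)=-R_t^{-1}\,b(Z_t)\cdot d\beta_t .
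\end{align}
By the Cameron--Martin--Girsanov (CMG) theorem, the distribution of $Z$ on $[0,t]$ has the density $R_t/h(x)$ with respect to the Brownian motion killed when it leaves $D$.

Let $P_t$ be the heat semigroup of $\R^d$, $p_t$ its kernel and $p_t^D$ the killed kernel. For a conditioned Brownian motion one has
\begin{align}\label{doob}
Q_t(x,dy)=e^{\lambda t}\frac{h(y)}{h(x)}p_t^D(x,y)\,dy .
\end{align}
In this case, for $f$ bounded and measurable, $e^{-\lambda t}hQ_tf$ solves the heat equation in $D$. Hence $Q_tf(x)$ is smooth in $(t,x)$ for $t>0$, and real analytic in $x$. If $f$ is smooth on $D$ and $f,Lf,\dots,L^Nf$ are bounded, It\^o's formula gives $Q_tf=f+\int_0^tQ_sLf\,ds$, and so
\begin{align}\label{dynkin}
LQ_tf=Q_tLf,\qquad f=\int_0^\infty\frac{s^{N-1}e^{-s}}{(N-1)!}\,Q_s(1-L)^Nf\,ds .
\end{align}

\subsection{The generator near a regular boundary point}\label{secFermi}
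We consider a conditioned Brownian motion. We say that $x_0\in\partial D$ is {\it regular} if, near $x_0$, the boundary is a smooth hypersurface with $D$ on one side, and $h$ tends to $0$ on it.

Near such a point we use coordinates $(y,r)$. Here $r$ is the signed distance to $\partial D$, positive in $D$, and $y\in\R^{d-1}$ are geodesic normal coordinates, centered at $x_0$, of the projection on $\partial D$. The Euclidean metric is $dr^2+\sum g_{ij}(y,r)dy_idy_j$, and the inverse matrix satisfies
\begin{align}\label{metric}
g^{ij}(y,r)=\delta_{ij}+rS_{ij}+O(|y|^2+r^2),
\end{align}
where $S$ is twice the second fundamental form of $\partial D$ at $x_0$. The matrix $S$ is non-negative when $D$ is convex. By boundary regularity and Hopf's lemma, $h=re^{\psi}$ with $\psi$ smooth up to $r=0$. Therefore
\begin{align}\label{fermi}
2L=\partial_r^2+\frac2r\partial_r+\sum_{i,j}g^{ij}\partial_i\partial_j+c_0\partial_r+\sum_ic_i\partial_i,
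\end{align}
where $\partial_i=\partial/\partial y_i$, the coefficients are smooth up to $r=0$, and $c_0=2\partial_r\psi+\partial_r\log\sqrt{\det g}$. On $\{r=0\}$ one has $e^\psi c_0=\Delta h=-2\lambda h=0$, so $c_0$ vanishes there.

The process can start from $x_0$. Indeed, without the term $c_0\partial_r$, the coordinate $r$ is a three dimensional Bessel process and $y$ solves an equation with smooth coefficients. This term is then restored by the CMG theorem. The resulting process $Z^{x_0}$ is continuous, and for $t>0$ it lives in $D$ and is Markov with semigroup $(Q_t)$.

\subsection{The conditioned space-time Brownian motion}\label{secInv}
By \eqref{doob}, the bridges of $Z^\mu$ are Brownian bridges conditioned to stay in $D$. Time inversion maps Brownian bridges to Brownian bridges. So the bridges of $\Lambda^\mu_t=tZ^\mu_{1/t}$ are Brownian bridges conditioned to stay in the space-time cone $\{(t,x):x\in tD\}$, and $\Lambda^\mu_t/t$ tends to $\mu$ at infinity. When $D=(0,1)$, $(t,\Lambda^\mu_t)$ is the process $A^{(\mu)}$ of \cite{BD}. When $D$ is a cone, $\Lambda^\mu$ is the Brownian motion with drift $\mu$ conditioned to stay in $D$.

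\section{The barrier process}\label{secBar}

In this section $h$ is not constant, $V$ is arbitrary and $Z=Z^x$ with $x\in D$. We call {\it localizing time} the minimum of a constant and of the exit time of $Z$ from a compact subset of $D$.

\subsection{A weak solution}\label{secWeak}
By \eqref{ito}, $1/R$ is a positive local martingale, so $R_t$ has a limit $R_\infty\in(0,+\infty]$. Let $U'$ be uniform on $[0,1]$ and independent of $Z$. We define
$$I_t=\min\Big(\inf_{u\ge t}R_u,\;U'R_\infty\Big).$$
For $s\le t$,
\begin{align}\label{Imin}
I_s=\min\Big(I_t,\min_{s\le u\le t}R_u\Big).
\end{align}
It follows that $I$ is continuous and non-decreasing, that $dI$ is carried by $\{I=R\}$, and that $\G_t=\F_t\vee\sigma(I_t)$ is a filtration.

\begin{lemm}\label{unif}
For every finite $(\F_t)$-stopping time $T$, the ratio $I_T/R_T$ is uniform on $[0,1]$ and independent of $\F_T$. For every non-negative $(\F_t)$-predictable process $\eta$,
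\begin{align}\label{dual}
\E\int_0^\infty\eta_t\,dI_t=\frac12\,\E\int_0^\infty\eta_tR_t|b(Z_t)|^2\,dt .
\end{align}
\end{lemm}

\begin{proof}
Let $0<c<1$ and $T'=\inf\{u\ge T:R_u\le cR_T\}$. The martingale $cR_T/R_{u\wedge T'}$, $u\ge T$, is bounded by $1$. Hence
$$c=\P(T'<\infty\,|\,\F_T)+\E\Big(\frac{cR_T}{R_\infty}1_{\{T'=\infty\}}\Big|\,\F_T\Big)=\P(I_T\le cR_T\,|\,\F_T).$$
This is the first claim. If $T_1\le T_2$ are stopping times smaller than a localizing time, it implies that $\E(I_{T_2}-I_{T_1})=\frac12\E(R_{T_2}-R_{T_1})$. By \eqref{ito}, this is \eqref{dual} for $\eta=1_{(T_1,T_2]}$. The general case follows by a monotone class argument.
\end{proof}

By \eqref{dual}, $dI$ gives no mass to $\{t: b(Z_t)=0\}$. We let
\begin{align}\label{defAJB}
A_t=\int_0^t\frac{dI_s}{R_s|b(Z_s)|},\qquad J_t=I_t\,e^{\int_0^tV(Z_s)ds},\qquad B_t=Z_t-x-2\int_0^t\nu(Z_s)\,dA_s .
\end{align}
Then, for $\eta$ as above,
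\begin{align}\label{dualA}
2\,\E\int_0^\infty\eta_t\,dA_t=\E\int_0^\infty\eta_t|b(Z_t)|\,dt .
\end{align}
In particular $A$ is integrable at localizing times. Since $J_t/h(Z_t)=I_t/R_t$, the three lines of \eqref{sys} hold.

\begin{prop}\label{BM}
The process $B$ is a $(\G_t)$-Brownian motion. It is therefore independent of the uniform variable $U=J_0/h(x)$.
\end{prop}

\begin{proof}
The process $B$ is continuous, $(\G_t)$-adapted, and has the quadratic variation of $Z$. By L\'evy's theorem it is enough to show that
\begin{align}\label{goal}
\E\big(\xi\,1_{\{I_s>c\}}(B_{t\wedge\tau}-B_{s\wedge\tau})\big)=0
\end{align}
when $s<t$, $c>0$, $\xi$ is bounded and $\F_s$-measurable, and $\tau$ is a localizing time.

Let $T=\inf\{u\ge s:R_u\le c\}$. By \eqref{Imin} and Lemma \ref{unif}, for $u\ge s$,
$$M_u:=\P(I_s>c\,|\,\F_u)=1_{\{u<T\}}\Big(1-\frac c{R_u}\Big),\qquad dM_u=1_{\{u\le T\}}\frac c{R_u}\,b(Z_u)\cdot d\beta_u .$$
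An integration by parts gives
\begin{align*}
\E\big(\xi\,1_{\{I_s>c\}}(Z_{t\wedge\tau}-Z_{s\wedge\tau})\big)
&=\E\Big(\xi\int_s^t1_{\{u\le\tau\}}\Big(M_u+1_{\{u\le T\}}\frac c{R_u}\Big)b(Z_u)\,du\Big)\\
&=\E\Big(\xi\int_s^t1_{\{u\le\tau\wedge T\}}\,b(Z_u)\,du\Big).
\end{align*}
On the other hand, if $u\ge s$ is in the support of $dA$, then $I_u=R_u$. So $I_s=\min_{[s,u]}R$, and $I_s>c$ exactly when $u<T$. Therefore
$$2\,\E\Big(\xi\,1_{\{I_s>c\}}\int_s^t1_{\{u\le\tau\}}\nu(Z_u)\,dA_u\Big)=2\,\E\Big(\xi\int_s^t1_{\{u\le\tau\wedge T\}}\nu(Z_u)\,dA_u\Big).$$
The last integrand is $(\F_t)$-predictable. Since $|b|\nu=b$, formula \eqref{dualA} shows that the two expectations we have computed are equal. This is \eqref{goal}.
\end{proof}

\subsection{Contacts and critical points}
The process $Z$ may visit the critical set of $h$, as in an interval or an annulus. The next proposition says that it is then strictly inside the barrier.

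\begin{prop}\label{nocrit}
Almost surely, there is no time $t\ge0$ such that $h(Z_t)=J_t$ and $\nabla h(Z_t)=0$.
\end{prop}

\begin{proof}
There is no contact at time $0$ since $U<1$. We fix $0<t_0<t_1$ and a compact set $\mathcal K\subset D$, with exit time $\tau$. There are $C,\theta>0$ such that
\begin{align}\label{sublevel}
\mathrm{Leb}\{z\in\mathcal K:|\nabla h(z)|\le\eps\}\le C\eps^\theta,\qquad \eps>0 .
\end{align}
Indeed, $h$ is analytic and not constant. So near each point, some directional derivative, of some order $m\ge 0$, of some component of $\nabla h$ is bounded away from $0$. When $m\ge1$, this component is smaller than $\eps$ in absolute value on a subset of length $O(\eps^{1/m})$ of each line in that direction.

We choose $\gamma<1/2$ such that $(2+\theta)\gamma>1$. Let $\mathcal N$ be the event that $\tau>t_1+1$ and that $I_t=R_t$ and $\nabla h(Z_t)=0$ for some $t\in[t_0,t_1]$. On $\mathcal N$, let $t'$ be the first point of $n^{-1}\mathbb N$ after this time $t$. By H\"older continuity, $|Z_{t'}-Z_t|\le n^{-\gamma}$ for all large $n$, almost surely. Since $\nabla h(Z_t)=0$, Taylor's formula gives
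$$|\nabla h(Z_{t'})|\le C'n^{-\gamma},\qquad R_{t'}\le R_t(1+C'n^{-2\gamma}),$$
where $C'$ depends only on $\mathcal K$ and $h$. Moreover $I_{t'}\ge I_t=R_t$. So, for all large $n$, one of the events
$$\big\{\tau>u,\ |\nabla h(Z_u)|\le C'n^{-\gamma},\ I_u/R_u\ge1-C'n^{-2\gamma}\big\},\qquad u\in n^{-1}\mathbb N\cap[t_0,t_1+1],$$
occurs. On $\{\tau>u\}$ the variable $Z_u$ has a density which is bounded uniformly in these $u$, by the CMG theorem. By \eqref{sublevel} and Lemma \ref{unif}, the union of these events has probability $O(n\cdot n^{-\theta\gamma}\cdot n^{-2\gamma})$, which tends to $0$. Fatou's lemma gives $\P(\mathcal N)=0$. We conclude by a countable union over $t_0,t_1$ and $\mathcal K$.
\end{proof}

\section{The representation theorem using a moving barrier}\label{secRep}

\subsection{Representation in a general domain}
Let $\Sigma$ be the set of $(z,j)\in D\times\R$ such that either $j<h(z)$, or $j=h(z)$ and $\nabla h(z)\ne0$.

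\begin{lemm}\label{local}
For any initial condition in $\Sigma$, the system \eqref{sys} has a strong solution up to the time $\zeta$ at which $(Z,J)$ has left all compact subsets of $\Sigma$. Any solution coincides with it before $\zeta$.
\end{lemm}

\begin{proof}
By the usual patching of local solutions, it is enough to prove strong existence and pathwise uniqueness up to the exit from a neighbourhood of each point $(z,j)$ of $\Sigma$. This is clear when $j<h(z)$, since $A$ is then constant. Near a point where $j=h(z)$, we consider the function $Y^0(z,j)=h(z)-j$ and the smooth vector field
$$\Gamma(z,j)=\Big(\frac{2\nabla h(z)}{|\nabla h(z)|^2},\,1\Big).$$
With $d\ell_t=|\nabla h(Z_t)|\,dA_t$, the system is
$$d(Z_t,J_t)=(dB_t,V(Z_t)J_t\,dt)+\Gamma(Z_t,J_t)\,d\ell_t .$$
One has $\Gamma Y^0=2-1=1$. So there are first integrals $Y^1,\dots,Y^d$ of $\Gamma$ such that $Y=(Y^0,\dots,Y^d)$ is a local system of coordinates. By It\^o's formula, \eqref{sys} is locally equivalent to
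$$dY_t=\sigma(Y_t)\,dB_t+v(Y_t)\,dt+(1,0,\dots,0)\,d\ell_t,\qquad Y^0_t\ge0,\qquad Y_t^0\,d\ell_t=0,$$
with smooth $\sigma$ and $v$, which we extend to bounded Lipschitz functions. This is an equation with normal reflection in a half-space. It has a pathwise unique strong solution, with no ellipticity assumption (Tanaka \cite{Tanaka}).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $x\in D$. In Section \ref{secWeak} we constructed a solution of \eqref{sys} such that $Z=Z^x$ and such that $(U,B)$ has the required distribution. By Proposition \ref{nocrit}, the continuous process $(Z,J)$ stays in $\Sigma$. So it is the strong solution of Lemma \ref{local}, and $\zeta=+\infty$ almost surely. The strong solution and its lifetime are measurable functions of $(U,B)$. Hence global existence, uniqueness and (i) hold for any pair $(U,B)$ with this distribution. Statement (iii) is Lemma \ref{unif}. It implies that $\P(h(Z_t)=J_t)=0$ for $t>0$, so the closed set of contact times has measure zero. This gives (ii).

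Suppose now that $V=-\lambda$ and that $x$ is a regular boundary point. We define $I$, $A$, $J$, $B$ from $Z^x$ by the same formulas, and now $J_0=I_0=0$. For small $t$, the quantity $R_t|b(Z_t)|=e^{\lambda t}|\nabla h(Z_t)|$ is bounded below. So $A$ is finite and $B$ is continuous at $0$. The results of Section \ref{secBar} apply after any time $\eps>0$, conditionally on $\F_\eps$. Letting $\eps$ tend to $0$, we see that $B$ is a $(\G_t)$-Brownian motion and that no contact occurs at a critical point. We extend $h$ smoothly to a ball around $x$ and add this ball to $D$ in the definition of $\Sigma$. Then $(x,0)\in\Sigma$, and we conclude by Lemma \ref{local} as before.
\end{proof}

The construction also gives a converse to Pitman's theorem.

\begin{coro}\label{converse}
Consider a conditioned Brownian motion in a domain that the free Brownian motion leaves almost surely. Then the solution of \eqref{sys} satisfies
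$$J_t=\inf_{u\ge t}e^{\lambda(u-t)}h(Z_u),\qquad B_t=Z_t-x-2\int_0^t\frac{\nabla h(Z_s)}{|\nabla h(Z_s)|^2}\,(dJ_s+\lambda J_s\,ds).$$
Thus the map $(J_0,B)\mapsto Z$ is an isomorphism of probability spaces.
\end{coro}

\begin{proof}
For $x\in D$, formula \eqref{doob} gives $\E(1/R_t)=h(x)^{-1}\int p_t^D(x,y)\,dy$, which tends to $0$. Hence $R_\infty=+\infty$, and this remains true from the boundary by the Markov property. So $U'$ plays no role, and the formulas are those of \eqref{defAJB}.
\end{proof}

\subsection{Representation in the interval and other examples}
For $D=(0,1)$ one has $h(x)=\sin\pi x$ and $\lambda=\pi^2/2$. By Proposition \ref{nocrit}, $J_t<1$, so we can write $J_t=\sin\pi a_t$ with $0\le a_t<1/2$. Splitting $A$ according to the sign of $\nu$, we obtain the following.

\begin{coro}
For a real Brownian motion $B$, the system \eqref{interval} has a pathwise unique solution with $0\le a_t<1/2$, and it is adapted to the filtration of $B$. The process $Z$ is the Brownian motion conditioned to stay in $[0,1]$, starting from $0$.
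\end{coro}

Let $\kappa_t=\frac\pi2\int_0^t\tan(\pi a_s)\,ds$. Until the first contact with the upper barrier, Skorokhod's lemma gives $Z+\kappa=\mathcal P(B+\kappa)$. Since $a_t<1/2$, the contacts switch from one barrier to the other only finitely many times on a bounded time interval.

For $N$ non-colliding Brownian motions on the circle $\R/\mathbb Z$, Theorem A applies with $h(x)=\prod_{i<j}\sin\pi(x_i-x_j)$ and $\lambda=\pi^2N(N^2-1)/6$. A single scalar barrier is enough for every $N$. For the wedge $\{0<\arg z<\pi/p\}$, with any real $p\ge1/2$, it applies with $h(z)=\Im(z^p)$ and $\lambda=0$.

Finally, take $h(x)=x^k$ on $(0,\infty)$, with $k\ge1/2$, and $J=a^k$. The Bessel process of dimension $2k+1$ starting from $x>0$ is then given by
$$Z_t=x+B_t+2A_t,\qquad da_t=dA_t+\frac{(k-1)a_t}{2Z_t^2}\,dt,\qquad a_0=xU^{1/k},$$
where $Z\ge a$ and $A$ increases only when $Z=a$.

\section{Representations which are uniform in the drift}\label{secUnif}

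From now on $Z$ is a conditioned Brownian motion.

\subsection{A criterion}
The following proposition shows that uniformity follows from two familiar properties of path models. Condition (b) is the existence of a Duistermaat--Heckman kernel. Condition (c) says that dominant slopes are preserved.

\begin{prop}\label{crit}
Let $\Phi$ be a measurable non-anticipating path transform, $\mu_0\in\R^d$ and $Y=\Phi(B^{\mu_0})$. Suppose that

(a) $\{sY_{1/s},s>0\}$ is a Markov process in $D$ with semigroup $(Q_s)$;

(b) for each $t$, the conditional law of $B_t$ given $\sigma(Y_u,u\le t)$ depends only on $Y_t$;

(c) for $\mu$ in a non-empty open set $O\subset D$, $\Phi(B^\mu)_t/t\to\mu$ a.s.\ as $t\to\infty$.

\noindent Then $\Phi$ is a uniform representation.
\end{prop}

\begin{proof}
By the CMG theorem and (b), the law of $\Phi(B^\mu)$ on $[0,t]$ has a density with respect to that of $Y$ which depends only on the value at time $t$. Let $X_s=s\Phi(B^\mu)_{1/s}$. On $[1/t,\infty)$, the process $X$ thus differs from the process in (a) only by its initial law. So it is Markov with semigroup $(Q_s)$. By (c), it tends to $\mu$ at time $0$. Since $Q_sf(x)$ is continuous in $(s,x)$ for $s>0$, $X$ has the finite dimensional distributions of $Z^\mu$.
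\end{proof}

\subsection{Extension of the semigroup}
Until Section \ref{secNec} included, we suppose that a uniform representation exists. We only use its one dimensional marginals, through the next lemma.

\begin{lemm}\label{ext}
For each $s>0$ there is a Markov kernel $K_s$ from $\R^d$ to $D$ such that $\tilde Q_s=P_sK_s$ satisfies $\tilde Q_s(x,\cdot)=Q_s(x,\cdot)$ for all $x\in D$. For $f$ bounded and measurable, $E\subset D$ and $x,x'\in\R^d$,
\begin{align}
\|\partial^\alpha\tilde Q_sf\|_\infty&\le C_\alpha s^{-|\alpha|/2}\|f\|_\infty,\label{deriv}\\
\tilde Q_s(x,E)^2&\le e^{|x-x'|^2/s}\,\tilde Q_s(x',E).\label{harnack}
\end{align}
\end{lemm}

\begin{proof}
Let $t=1/s$. For $u\le t$, write $B^\mu_u=B^\circ_u+uB^\mu_t/t$. The Brownian bridge $B^\circ$ does not depend on $\mu$. It is independent of $B^\mu_t/t$, whose law is $P_s(\mu,\cdot)$. Let $K_s(z,\cdot)$ be the law of $s\,\Phi_t((B_u^\circ+uz)_{u\le t},\omega)$. Then $P_sK_s(\mu,\cdot)=Q_s(\mu,\cdot)$ for $\mu\in O$. In particular $K_s(z,D)=1$ for almost all $z$, and we modify $K_s$ on the remaining null set. The functions $P_sK_sf$ and $Q_sf$ are analytic on $D$ and agree on $O$, so they agree on $D$.

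The bound \eqref{deriv} is that of the heat semigroup. The bound \eqref{harnack} is the Gaussian case of Wang's Harnack inequality \cite{Wang}. It follows from the Cauchy--Schwarz inequality, since $\int p_s(x,z)^2/p_s(x',z)\,dz=e^{|x-x'|^2/s}$.
\end{proof}

The function $\tilde Q_sf$ extends to an entire function on $\C^d$, bounded by $\|f\|_\infty e^{|\Im z|^2/2s}$. It is the sum of its Taylor series at a point of $D$, so it depends measurably on $s$.

\subsection{Convexity of the domain}
In the interval, $1/\sin\pi x$ is, up to normalization, the Laplace transform of the Verma weight of \cite{BD}. Here is the general form of this fact.

\begin{prop}\label{convex}
There is a positive measure $m$ on $\R^d$ whose Laplace transform $\hat m$ equals $1/h$ on $D$. The interior $\Omega$ of $\{\hat m<\infty\}$ is convex and contains $D$, and $\Omega\setminus D$ is polar.
\end{prop}

\begin{proof}
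Fix $y\in D$ and let $E_s$ be the ball with center $y$ and radius $s^2$. The function
$$x\mapsto\frac{\tilde Q_s(x,E_s)}{h(y)\,\mathrm{Leb}(E_s)\,p_s(x,y)}=\int e^{\langle x,z-y\rangle/s}\;\frac{e^{(|y|^2-|z|^2)/2s}K_s(z,E_s)}{h(y)\,\mathrm{Leb}(E_s)}\,dz$$
is the Laplace transform of a positive measure. Let $x$ be in a small ball around $y$. A Brownian bridge of length $s$ from $x$ to a point of $E_s$ stays in $D$ with a probability which tends to $1$ as $s\to0$. By \eqref{doob}, the function above tends to $1/h(x)$. By the continuity theorem for Laplace transforms, $1/h$ is near $y$ the Laplace transform of a positive measure. By uniqueness this measure is locally constant in $y$, hence constant since $D$ is connected. This gives $m$.

On $\Omega$ the function $\tilde h=1/\hat m$ is positive and analytic, so it satisfies $\frac12\Delta\tilde h=-\lambda\tilde h$. Let $X$ be a Brownian motion starting from $x\in D$, with exit times $\tau_D\le\tau_\Omega$. By Fatou's lemma and since $Q_t1=1$,
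$$\E\big(e^{\lambda t}\tilde h(X_t)1_{\{t<\tau_\Omega\}}\big)\le h(x)=\E\big(e^{\lambda t}h(X_t)1_{\{t<\tau_D\}}\big).$$
Hence $\tau_D=\tau_\Omega$ almost surely, which means that $\Omega\setminus D$ is polar.
\end{proof}

The killed kernels of $D$ and $\Omega$ agree on $D$, which is dense in $\Omega$. The identities $Q_t1=1$ and $Q_s=\tilde Q_s$ extend to $\Omega$ by continuity. So we replace $(D,h)$ by $(\Omega,\tilde h)$, and {\it we suppose that $D$ is convex}. Since $h$ is log-concave,
\begin{align}\label{growth}
h(x)\le Ce^{C|x|}.
\end{align}
By convexity, $\P(\tau_D>1)$ tends to $0$ when the starting point $x$ tends to a point of $\partial D$. As $h(x)=e^\lambda\E(h(X_1)1_{\{\tau_D>1\}})$, the Cauchy--Schwarz inequality and \eqref{growth} show that $h$ tends to $0$ on $\partial D$.

\subsection{Regular points}
Let $\mathcal E$ be the vector space spanned by the functions $\tilde Q_sf$, with $s>0$ and $f\in C_c^\infty(D)$. Its elements are analytic on $\R^d$. By \eqref{dynkin}, for $g\in\mathcal E$ the function $Lg$ is the restriction to $D$ of an element of $\mathcal E$. Moreover any $f\in C_c^\infty(D)$ equals $\int_0^\infty e^{-s}\tilde Q_s(f-Lf)\,ds$ on $D$, and by \eqref{deriv} this integral can be differentiated once. Therefore $\mathcal E$ separates the points of $D$, and the gradients of its elements at a point of $D$ span $\R^d$.

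\begin{prop}\label{dense}
The regular points are dense in $\partial D$.
\end{prop}

\begin{proof}
Choose $g_1,\dots,g_d\in\mathcal E$ whose Jacobian determinant $\mathcal J$ is not identically zero. On $D$,
$$\nabla g_i\cdot\nabla\log h=Lg_i-\tfrac12\Delta g_i,\qquad 1\le i\le d,$$
and the right-hand sides are bounded. If $\mathcal J(x)\neq0$ for some $x\in\partial D$, then $\nabla\log h$ is bounded near $x$ in the convex set $D$. This is impossible since $h$ tends to $0$ at $x$. So the analytic function $\mathcal J$ vanishes on $\partial D$.

Let $N$ be a non-empty open subset of $\partial D$. Choose $x_0\in N$ at which the order of vanishing $k\ge1$ of $\mathcal J$ is minimal. Some derivative of $\mathcal J$ of order $k-1$ has a non-zero gradient at $x_0$, and it vanishes on $N$. So near $x_0$, the boundary is contained in an analytic hypersurface. Since $\partial D$ is a topological hypersurface, the two coincide near $x_0$. Thus $x_0$ is regular.
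\end{proof}

\section{Flatness of the boundary}\label{secFlat}

We suppose that $d\ge2$, fix a regular point $x_0$ and use the coordinates $(y,r)$ of Section \ref{secFermi}. Our aim is to show that the matrix $S$ of \eqref{metric} is zero. We write $\mathcal L=2L$ and $\mathcal S=\sum S_{ij}\partial_i\partial_j$.

\subsection{Admissible functions}
A function $f$, smooth up to $r=0$, is called {\it admissible} if $\partial_r\mathcal L^jf=0$ on $\{r=0\}$ for $j=0,\dots,5$. By \eqref{fermi}, each of these conditions ensures that $\mathcal L^{j+1}f$ is smooth up to $r=0$, so that the next one makes sense.

\begin{lemm}\label{jets}
For each smooth function $F(y,r)$ which is even in $r$, there is a unique admissible function of the form
$$\mathcal RF=F+\sum_{j=0}^5f_j(y)\,r^{2j+1}.$$
The map $\mathcal R$ is linear, and local in $y$. Suppose that $F$ is a polynomial of degree at most $8$, and let $F_\eps(y,r)=F(y/\eps,r/\eps)$. Then, uniformly on bounded subsets of $\R^d$,
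\begin{align}\label{expansion}
\mathcal RF_\eps(\eps y,\eps r)=F(y,r)+\eps\,G(y,r)+O(\eps^2),\qquad G(y,r)=-\frac14\int_0^r\rho^2\,\mathcal SF(y,\rho)\,d\rho .
\end{align}
\end{lemm}

\begin{proof}
Let $\mathcal A=\partial_r^2+\frac2r\partial_r$, so that $\mathcal Ar^n=n(n+1)r^{n-2}$. The other terms of $\mathcal L$ lower the order of vanishing in $r$ by at most one. So adding $f_j(y)r^{2j+1}$ to a function does not affect the conditions of index less than $j$, and it adds $\frac12(2j+2)!\,f_j(y)$ to the value of $\partial_r\mathcal L^jf$ at $r=0$. This determines $f_0,\dots,f_5$ successively, and proves the first claims.

The left-hand side $u_\eps$ of \eqref{expansion} is obtained from $F$ by the same construction, applied to the rescaled operator
$$\mathcal L_\eps=\mathcal A+\sum g^{ij}(\eps y,\eps r)\partial_i\partial_j+\eps c_0(\eps y,\eps r)\partial_r+\eps\sum c_i(\eps y,\eps r)\partial_i .$$
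The coefficients of $\mathcal L_\eps-\mathcal A$ are smooth in $(\eps,y,r)$ up to $\eps=0$. By the recursion above, so are $u_\eps$ and the functions $\mathcal L_\eps^ju_\eps$, $j\le6$. By \eqref{metric}, and since $c_0(0)=0$,
$$\mathcal L_\eps=\mathcal L_0+\eps\,(r\mathcal S+\mathcal C)+O(\eps^2),\qquad \mathcal L_0=\mathcal A+\Delta_y,\qquad\mathcal C=\sum c_i(0)\partial_i .$$
Even functions are admissible for $\mathcal L_0$, so $u_0=F$. Let $G_j$ be the derivative of $\mathcal L_\eps^ju_\eps$ at $\eps=0$. For $0\le j\le5$,
\begin{align}\label{rec}
G_{j+1}=\mathcal L_0G_j+(r\mathcal S+\mathcal C)\mathcal L_0^jF,\qquad\partial_rG_j=0\ \text{ on }\{r=0\}.
\end{align}
We have to show that $G_0=G$. Let $\mathcal Tf=-\frac14\int_0^r\rho^2f(y,\rho)\,d\rho$. Since $\mathcal Af=r^{-2}\partial_r(r^2\partial_rf)$, one has, for $f$ even,
$$\mathcal A\mathcal Tf=-rf-\tfrac14r^2\partial_rf,\qquad\mathcal T\mathcal Af=-\tfrac14r^2\partial_rf .$$
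Hence $\mathcal L_0\mathcal Tf=\mathcal T\mathcal L_0f-rf$. The operators $\mathcal S$ and $\mathcal C$ commute with $\mathcal L_0$. It follows that the functions
$$G_j^*=\mathcal T\mathcal S\mathcal L_0^jF+j\,\mathcal C\mathcal L_0^{j-1}F$$
also satisfy \eqref{rec}, and $G_0^*=G$. So $G_0-G$ is admissible for $\mathcal L_0$. It is an odd polynomial in $r$ of degree at most $11$, so it is zero by the uniqueness proved above.
\end{proof}

\subsection{Positivity across the boundary}
The formula defining $\mathcal RF$ makes sense for $r<0$, that is, outside $D$. The next lemma shows that positivity almost propagates there.

\begin{lemm}\label{pos}
Let $F$ be a polynomial of degree at most $8$, even in $r$. Suppose that for all small $\eps$ one has $\mathcal RF_\eps\ge0$ on $\{r\ge0,\ |(y,r)|\le5\eps\}$. Then there is a constant $C$ such that $\mathcal RF_\eps(0,-\eps)\ge-C\eps^3$ for all small $\eps$.
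\end{lemm}

\begin{proof}
We fix cutoff functions $\chi_1(y)$ and $\chi_2(r)$, equal to $1$ near $0$ and with small supports. For a polynomial $p$ which is even in $r$, let $f_p=\chi_2\,\mathcal R(\chi_1p)$, extended by zero to $D$. It depends linearly on $p$ and equals $\mathcal Rp$ in a fixed neighbourhood of $x_0$. The functions $L^jf_p$, $j\le6$, are bounded on $D$. We let
$$\tilde f_p=\int_0^\infty w(s)\,\tilde Q_s(1-L)^6f_p\,ds,\qquad w(s)=\frac{s^5e^{-s}}{5!}1_{\{s>0\}}.$$
By \eqref{deriv}, $\tilde f_p$ is of class $C^{11}$ on $\R^d$. By \eqref{dynkin} it equals $f_p$ on $D$. Taylor's formula at $x_0$ then gives $\tilde f_p(0,-\eps)=\mathcal Rp(0,-\eps)+O(\eps^{11})$. We apply this to the monomials of $F_\eps$, whose coefficients are $O(\eps^{-8})$. With $f=f_{F_\eps}$, we obtain
\begin{align}\label{taylor}
\tilde f(0,-\eps)=\mathcal RF_\eps(0,-\eps)+O(\eps^3).
\end{align}
It remains to show that $\tilde f(0,-\eps)\ge0$ for each fixed small $\eps$.

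For $u>0$ one has $\tilde Q_uf=\int w(s-u)\,\tilde Q_s(1-L)^6f\,ds$ on $\R^d$, because both sides are entire and they agree on $D$. Therefore $\tilde Q_uf$ tends to $\tilde f$ uniformly as $u\to0$.

Let $x_\pm$ be the points with coordinates $(0,\pm\eps)$, and let $E=\{z\in D:|z-x_+|\ge3\eps\}$. By \eqref{harnack}, \eqref{doob} and \eqref{growth},
$$\tilde Q_u(x_-,E)^2\le e^{4\eps^2/u}Q_u(x_+,E)\le\frac{e^{4\eps^2/u+\lambda u}}{h(x_+)}\int_{|z-x_+|\ge3\eps}Ce^{C|z|}\,p_u(x_+,z)\,dz .$$
This tends to $0$ with $u$, since $4<9/2$. For small $\eps$, the set $D\setminus E$ is contained in $\{r\ge0,\ |(y,r)|\le5\eps\}$, where $f\ge0$. As $\tilde Q_u(x_-,\cdot)$ is a probability measure on $D$ and $f$ is bounded, $\tilde f(x_-)\ge0$. We conclude by \eqref{taylor}.
\end{proof}

\begin{prop}\label{flat}
The second fundamental form of $\partial D$ vanishes at every regular point.
\end{prop}

\begin{proof}
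Suppose that $S\ne0$. Since $D$ is convex, there is an $e\in\R^{d-1}$ such that $\langle Se,e\rangle>0$. We take
$$F(y,r)=(1-r^2)^2\,(1-\langle e,y\rangle^2)^2+|y|^4 .$$
On $\{r\ge0\}$ this polynomial is non-negative and vanishes only at $(0,1)$. One has $\mathcal SF(0,\rho)=-4\langle Se,e\rangle(1-\rho^2)^2$, so the function $G$ of \eqref{expansion} satisfies
$$G(0,1)=\langle Se,e\rangle\int_0^1\rho^2(1-\rho^2)^2\,d\rho>0 .$$
Consider the compact set $\{r\ge0,\ |(y,r)|\le5\}$. In a neighbourhood of $(0,1)$, $G$ is bounded below by a positive constant, and so is $F$ on the rest of this set. By \eqref{expansion}, the hypothesis of Lemma \ref{pos} holds. But $F$ is even and $G$ is odd in $r$, so \eqref{expansion} also gives
$$\mathcal RF_\eps(0,-\eps)=-\eps\,G(0,1)+O(\eps^2).$$
This contradicts Lemma \ref{pos}.
\end{proof}

\section{The characterization of chambers}\label{secChar}

We now prove Theorem B.

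\subsection{Construction of the reflection group}\label{secNec}
By Proposition \ref{convex} we may suppose that $D$ is convex. The regular points form an open subset of $\partial D$. By Proposition \ref{flat}, near each of them $\partial D$ coincides with a hyperplane, which we call a {\it wall}. This is trivially true when $d=1$. Let $W$ be the group generated by the orthogonal reflections in the walls.

\begin{lemm}\label{even}
Every $g\in\mathcal E$ is invariant under $W$.
\end{lemm}

\begin{proof}
Near a regular point, $(y,r)$ are now Cartesian coordinates and the wall is $\{r=0\}$. By Schwarz reflection, $h$ extends near this point to an analytic function which is odd in $r$. On $D$ one has
$$(\tfrac12\Delta+\lambda)^j(hg)=h\,L^jg,\qquad j\ge0,$$
and $L^jg$ is bounded. So all the functions $\Delta^j(hg)$ vanish on the wall near the point, and so do the functions $\partial_r^{2j}(hg)=(\Delta-\Delta_y)^j(hg)$. The analytic function $hg$ is therefore odd in $r$. Hence $g$ is even near the point, and everywhere by analytic continuation.
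\end{proof}

Let $w\in W$ be such that $D\cap w^{-1}D$ is not empty. Since $\mathcal E$ separates the points of $D$, Lemma \ref{even} shows that $w$ fixes each point of this open set. So $w$ is the identity. It follows that $W$ is discrete and that $D$ meets none of its mirrors. The mirrors of a discrete group are locally finite, so their union $\mathcal M$ is closed. It contains the regular points, hence the whole of $\partial D$ by Proposition \ref{dense}. Thus the connected set $D$ is open and closed in $\R^d\setminus\mathcal M$. It is a chamber of $W$, which proves the first part of Theorem B.

\subsection{Existence of a uniform representation in a chamber}
The existence of a uniform representation is preserved by Euclidean motions and by orthogonal products. It is obvious for $D=\R^d$ and $h=1$. By \cite{Bourbaki} (V.3 and VI.2), it remains to consider the chamber of a finite Coxeter group, and the fundamental alcove of a compact simply connected simple Lie group.

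In the first case, we take for $h$ the product of the positive roots. By Theorems 5.1 and 5.5 of \cite{bbo2}, there is a finite composition $\mathcal P_{w_0}$ of Pitman transforms with the following two properties: $Y=\mathcal P_{w_0}B$ is the conditioned Brownian motion starting from $0$, and (b) of Proposition \ref{crit} holds. The law of $Y$ is invariant under time inversion (Gallardo and Yor \cite{GY}), which gives (a). For $\mu\in D$, each Pitman transform in the composition changes a path with asymptotic slope $\mu$ by a bounded amount, which gives (c). So $\mathcal P_{w_0}$ is a uniform representation.

In the second case, let $K$ be the group, with a bi-invariant metric, let $\mathfrak k$ be its Lie algebra, and view $D$ in a Cartan subalgebra $\mathfrak t$. For $k\in K$, let $\mathrm{rad}(k)$ be the point of $\bar D$ whose exponential is conjugate to $k$. By Weyl's formula for the radial part of the Laplacian, $\mathrm{rad}$ maps the Brownian motion on $K$ to the conditioned Brownian motion in $D$ associated with the ground state.

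For a $\mathfrak k$-valued continuous semimartingale $(a_u)_{0\le u\le1}$, let $\mathrm{Hol}(a)=X_1$, where $dX_u=X_u\circ da_u$ and $X_0=1$. If $v$ is a Brownian motion in $\mathfrak k$ of any variance, independent of $a$, then
$$\mathrm{Hol}(a+v)=\mathrm{Hol}(v')\,\mathrm{Hol}(a),\qquad v'=\int_0^\cdot\mathrm{Ad}(X_u)\,dv_u .$$
Given $a$, the process $v'$ has the law of $v$. Let $\Xi(s,u)$ be a Brownian sheet in $\mathfrak k$. The identity above shows that
$$s\mapsto\mathrm{Hol}\big(u\mapsto u\mu+\Xi(s,u)\big)$$
has the finite dimensional distributions of the Brownian motion on $K$ starting from $\exp\mu$.

The projection of $\Xi(s,1)$ on $\mathfrak t$ is a Brownian motion, which we write as $sB_{1/s}$. It is independent of $\omega(s,u)=\Xi(s,u)-usB_{1/s}$. Therefore
$$\Phi_t\big((B^\mu_u)_{u\le t},\omega\big)=t\,\mathrm{rad}\,\mathrm{Hol}\Big(u\mapsto\frac ut\,B^\mu_t+\omega(1/t,u)\Big)$$
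is a uniform representation. This finishes the proof of Theorem B. \qed

\begin{thebibliography}{99}

\bibitem{bbo} Ph.\ Biane, Ph.\ Bougerol and N.\ O'Connell, Littelmann paths and Brownian paths, Duke Math.\ J.\ 130 (2005), 127--167.

\bibitem{bbo2} Ph.\ Biane, Ph.\ Bougerol and N.\ O'Connell, Continuous crystal and Duistermaat--Heckman measure for Coxeter groups, Adv.\ Math.\ 221 (2009), 1522--1583.

\bibitem{BD} Ph.\ Bougerol and M.\ Defosseux, Pitman transforms and Brownian motion in the interval viewed as an affine alcove, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 55 (2022), 429--472.

\bibitem{BJ} Ph.\ Bougerol and T.\ Jeulin, Paths in Weyl chambers and random matrices, Probab.\ Theory Related Fields 124 (2002), 517--543.

\bibitem{Bourbaki} N.\ Bourbaki, Groupes et alg\`ebres de Lie, chapitres IV, V et VI, Hermann, 1968.

\bibitem{CM} K.\ Coulibaly-Pasquier and L.\ Miclo, On the evolution by duality of domains on manifolds, M\'em.\ Soc.\ Math.\ Fr.\ 171 (2021).

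\bibitem{Def} M.\ Defosseux, Brownian motion and affine Kac--Moody algebras, arXiv:2011.08180.

\bibitem{Def2} M.\ Defosseux, Brownian paths in an alcove and the Littelmann path model, arXiv:2103.15656.

\bibitem{DH} M.\ Defosseux and C.\ H\'erent, A converse to Pitman's theorem for a space-time Brownian motion in a type $A_1^1$ Weyl chamber, arXiv:2211.03439.

\bibitem{Fre} I.\ B.\ Frenkel, Orbital theory for affine Lie algebras, Invent.\ Math.\ 77 (1984), 301--352.

\bibitem{GY} L.\ Gallardo and M.\ Yor, Some new examples of Markov processes which enjoy the time-inversion property, Probab.\ Theory Related Fields 132 (2005), 150--162.

\bibitem{Jeulin} T.\ Jeulin, Un th\'eor\`eme de J.\ W.\ Pitman, S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math.\ 721, Springer, 1979.

\bibitem{Keller} J.\ B.\ Keller, The scope of the image method, Comm.\ Pure Appl.\ Math.\ 6 (1953), 505--512.

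\bibitem{KM} G.\ Kersting and K.\ Memi\c{s}o\u{g}lu, Path decompositions for Markov chains, Ann.\ Probab.\ 32 (2004), 1370--1390.

\bibitem{Nik} A.\ Nikeghbali, Enlargements of filtrations and path decompositions at non stopping times, Probab.\ Theory Related Fields 136 (2006), 524--540.

\bibitem{OY} N.\ O'Connell and M.\ Yor, A representation for non-colliding random walks, Electron.\ Comm.\ Probab.\ 7 (2002), 1--12.

\bibitem{pitman} J.\ W.\ Pitman, One-dimensional Brownian motion and the three-dimensional Bessel process, Adv.\ Appl.\ Probab.\ 7 (1975), 511--526.

\bibitem{RP} L.\ C.\ G.\ Rogers and J.\ W.\ Pitman, Markov functions, Ann.\ Probab.\ 9 (1981), 573--582.

\bibitem{Ros} M.\ R\"osler, Positivity of Dunkl's intertwining operator, Duke Math.\ J.\ 98 (1999), 445--463.

\bibitem{Row} J.\ Rowlett, M.\ Blom, H.\ Nordell, O.\ Thim and J.\ Vahnberg, Crystallographic groups, strictly tessellating polytopes, and analytic eigenfunctions, Amer.\ Math.\ Monthly 128 (2021).

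\bibitem{ST} Y.\ Saisho and H.\ Tanemura, Pitman type theorem for one-dimensional diffusion processes, Tokyo J.\ Math.\ 13 (1990), 429--440.

\bibitem{Tak} K.\ Takaoka, On the martingales obtained by an extension due to Saisho, Tanemura and Yor of Pitman's theorem, S\'eminaire de Probabilit\'es XXXI, Lecture Notes in Math.\ 1655, Springer, 1997.

\bibitem{Tanaka} H.\ Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, Hiroshima Math.\ J.\ 9 (1979), 163--177.

\bibitem{Wang} F.-Y.\ Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, Probab.\ Theory Related Fields 109 (1997), 417--424.

\bibitem{Yor} M.\ Yor, Some aspects of Brownian motion, Part II, Birkh\"auser, 1997.

\end{thebibliography}

\end{document}
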